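\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Sph{\mathbb{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\et{\text{\rm\'et}}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}

\title{Formal Manifold Structures on Varieties via the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

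\begin{abstract}
Hu and Zhang proved a claim of Sullivan: under a finiteness hypothesis, an $l$-adically simply-connected smooth projective variety carries a canonical $l$-adic formal manifold structure, compatible with liftings to characteristic zero. We give a short proof that assumes no Spanier--Whitehead duality theorem for varieties. Deforming the diagonal to its normal bundle produces one commutative square of spaces, and the Spivak fibration with its bundle structure is read off from that square. The proof needs no projective embedding and applies to smooth proper varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Sullivan \cite{Sullivan-ICM} proposed that a smooth variety in characteristic $p$ should look like a manifold at each prime $l\neq p$. Hu and Zhang \cite{HZ} made this precise. They define an $l$-adic formal manifold to be a space with mod-$l$ Poincar\'e duality, together with a lifting of its Spivak fibration to $BSTOP_l$, and they construct such structures on varieties. This paper gives a simpler proof of that result.

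\medskip
\textbf{The theorem.}

Let $k$ be a separably closed field of characteristic $p\geq 0$, and let $l\neq p$ be a prime. The field embeddings fixed in \cite{HZ} provide the following data, which we keep throughout.

\smallskip
$(*)$ Put $\Lambda=W(\overline{\FF}_p)$ if $p>0$ and $\Lambda=\overline{\QQ}$ if $p=0$. Fix homomorphisms $\Lambda\to k$ and $\Lambda\to\CC$.
\smallskip

Write $\widehat X$ for the $l$-profinite \'etale homotopy type of $X$. A \textbf{model} of $X$ is a space $Z$ with a map $Z\to\widehat X$ that induces an isomorphism on mod-$l$ cohomology.

\begin{theorem}[\textbf{Formal Manifold Structures}]\label{main}
Let $X$ be a connected, smooth, proper variety of dimension $m\geq 1$ over $k$.
\begin{enumerate}
\item If $\pi_1^{\et}(X)^\wedge_l=0$ and $\widehat X$ admits an $l$-local lifting (Definition \ref{def-lifting}), then $X$ has a model which is a simply-connected finite CW complex.
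\item Every model $Z$ of $X$ is mod-$l$ Poincar\'e of formal dimension $2m$, with the \'etale trace as fundamental class, and carries a canonical $l$-adic formal manifold structure. This structure depends only on the map $Z\to\widehat X$ and on $(*)$. It is preserved by maps of models.
\item Let $R$ be a strictly henselian Noetherian local $\Lambda$-algebra with $\Lambda$-homomorphisms $R\to k$ and $R\to\CC$. Let $\cX$ be smooth and proper over $R$, with $\cX_k=X$. Then the manifold $M=\cX_\CC(\CC)$ is a model of $X$ via
\[
M\to\widehat{\cX_\CC}\simeq\widehat{\cX}\simeq\widehat X,
\]
and its canonical structure is its underlying manifold structure. For every simply-connected finite model $Z$, the canonical structure on $Z$ is the one induced from $M$ along $Z\to\holim\widehat X\leftarrow M$.
\end{enumerate}
\end{theorem}

For projective $X$ of dimension at least $3$ satisfying the hypotheses of (1), this gives \cite[Theorems 0.4 and 3.13]{HZ}. In (3), take $R=k$ for a variety over a subfield of $\CC$. For a lifting over a discrete valuation ring with residue field $k$, take $R$ to be the henselization, to which the embedding into $\CC$ extends.

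\medskip
\textbf{The method.}

On a closed manifold $M$, collapsing $M\times M$ onto a tubular neighborhood of the diagonal gives a family of maps $M\to S^{T_xM}$, indexed by $x\in M$. Such a family on a space $Z$ determines the Spivak fibration as soon as the pullback of the Thom class satisfies two identities in $H^*(Z\times Z;\ZZ/l)$ (Theorem \ref{recognition}). For a variety, deformation to the normal bundle supplies the family (Section \ref{sec-square}). The Thom class pulls back to the cycle class of the diagonal, for which both identities are immediate.

\medskip
\textbf{Earlier work.}

The proof in \cite{HZ} rests on Joshua's Spanier--Whitehead duality for pro-spectra \cite{Joshua}, which uses a projective embedding and \'etale tubular neighborhoods. Hu and Zhang transfer it to spectra by proving that homology commutes with the relevant homotopy limits. They construct the Spivak fibration separately, from a regular neighborhood, and prove its uniqueness by developing $l$-adic $S$-duality and studying automorphisms of spherical fibrations. Another source of \'etale duality is motivic Atiyah duality; see \cite{CJ}.

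We use none of these results. The geometric step needs only the Thom isomorphism and homotopy invariance for $\ZZ/l$-cohomology. Its output is a map \emph{into} the completion of the universal sphere bundle over $BU(m)$, so we only need to know the homotopy limits of completions of simply-connected spaces of finite type. The same map gives Poincar\'e duality, the Spivak fibration and the lifting.

The ingredients have precedents. The use of the diagonal in duality goes back to Atiyah \cite{Atiyah}; see Klein \cite{Klein-diagonals} for Poincar\'e spaces. Replacing a tubular neighborhood by the deformation space is the idea behind the purity theorem of Morel and Voevodsky \cite{MV}. It is applied to the diagonal to compute dualizing sheaves, for instance by Zavyalov \cite{Zavyalov}, following Clausen and Scholze. Theorem \ref{uniqueness} is the $l$-adic form of the theorem of Spivak and Wall \cite{Spivak,Wall}, proved with local systems of spectra in the manner of \cite{Klein-dualizing}. The passage from algebraic bundles to $BU(m)_l$ is that of Quillen and Friedlander, as in \cite{HZ}. What we contribute is the way these are combined.

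We do not revisit the Galois symmetry theorem of \cite{HZ}. Nor do we need to compare our construction with Joshua's collapse map, and we have not done so.

\subsection*{Terminology and Notation}

\begin{itemize}
\item We work in $\infty$-categories. Limits and colimits are homotopy limits and colimits, and a commutative diagram includes its homotopies.
\item $H^*$ and $H_*$ have $\ZZ/l$ coefficients unless others are shown. Schemes and stacks have \'etale cohomology. Tate twists are trivialized by the root of unity in $\Lambda$ that maps to $e^{2\pi i/l}$.
\item An \textbf{$l$-equivalence} is a map inducing an isomorphism on $H^*$. For a simply-connected space $W$, the $l$-completion $W_l$ is its localization with respect to $l$-equivalences.
\item A space is $l$-finite if it has finitely many components, each with finitely many nonzero homotopy groups, all finite $l$-groups. An \textbf{$l$-profinite space} is a pro-object in $l$-finite spaces. These have pushouts, with Mayer--Vietoris sequences, and products, with the K\"unneth formula.
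\item For a space, a scheme or an algebraic stack $V$, we write $\widehat V$ for the $l$-profinite completion of its (\'etale) homotopy type \cite{AM,Friedlander,Carchedi}. Thus $H^*(\widehat V)=H^*(V)$. On spaces, completion is left adjoint to $\holim$, so it preserves pushouts.
\end{itemize}

We use the following standard properties of completion.

\begin{fact}\label{profinite}
\begin{enumerate}
\item A map $f$ of connected $l$-profinite spaces is an equivalence if and only if it is an $l$-equivalence, if and only if $\holim f$ is an equivalence \textup{(\cite[Theorem 4.3]{AM}, \cite[Theorem 2.4.1]{Morel}, \cite[\S3]{Lurie})}.
\item If $W$ is simply-connected with finitely generated homotopy groups, then $\holim\widehat W\simeq W_l$, with homotopy groups $\pi_*(W)\otimes\ZZ_l$ \textup{(\cite[Chapter 3]{Sullivan-MIT})}.
\item For schemes and algebraic stacks $V$ of finite type over $\CC$, there is a natural equivalence $\widehat{V(\CC)}\simeq\widehat V$. For a quotient stack, $V(\CC)$ means the Borel construction \textup{(\cite[Theorem 12.9]{AM}, \cite[Corollary 4.14]{Carchedi})}.
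\end{enumerate}
\end{fact}

\section{Finite Models of Simply-Connected Varieties}\label{sec-finite}

In this section we prove Theorem \ref{main}(1), by the classical construction of a minimal cell structure; compare \cite[\S1.2]{HZ}. We first recall the hypothesis from \cite{HZ}.

\begin{definition}\label{def-lifting}
Suppose that $\pi_1^{\et}(X)^\wedge_l=0$. An \textbf{$l$-local lifting} of $\widehat X$ is a simply-connected space $Y$, whose homotopy groups are finitely generated $\ZZ_{(l)}$-modules, with an equivalence $Y_l\simeq\holim\widehat X$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Starting from a point $Z^1$, we construct simply-connected finite complexes $Z^n$ with maps to $Y$ such that $H_q(Y,Z^n)=0$ for $q\leq n$. Given $Z^n$, the $\ZZ_{(l)}$-modules $H_q(Y,Z^n;\ZZ_{(l)})$ are finitely generated, so they vanish for $q\leq n$ by Nakayama's lemma. By the $l$-local Hurewicz theorem,
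\[
\pi_{n+1}(Y,Z^n)\to H_{n+1}(Y,Z^n)
\]
is onto. Form $Z^{n+1}$ by attaching $(n+1)$-cells along preimages of a basis. By the exact sequence of the triple, this kills $H_{n+1}(Y,Z^n)$ and changes no other relative homology group. Hence the union $Z$ has exactly $\dim H_q(Y)$ cells of dimension $q$, and $Z\to Y$ is an $l$-equivalence.

It follows that $Z_l\to Y_l\simeq\holim\widehat X$ is an equivalence. By Fact \ref{profinite}(2), this is the homotopy limit of the map $\widehat Z\to\widehat X$. So $Z$ is a model, by Fact \ref{profinite}(1). Since $H^q(X)=0$ for $q>2m$, the complex $Z$ has no cells above dimension $2m$.
\end{proof}

\section{$l$-adic Poincar\'e Duality and the Diagonal}\label{sec-duality}

This section is purely topological. We show that Spivak fibrations are unique, and that a suitable collapse of $Z\times Z$ produces one. Throughout, $Z$ is a connected space with $H_*(Z)$ of finite total dimension. Ranks and formal dimensions are even, so Thom isomorphisms introduce no signs.

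\subsection{Spivak Fibrations}

All spectra are $l$-complete. Suspension spectra, smash products and colimits are completed without mention, and we write $Z_+$ for $\Sigma^\infty Z_+$. Let $\Sph$ be the $l$-complete sphere spectrum, and let $A^\vee$ be the spectrum of maps $A\to\Sph$.

\begin{lemma}\label{finite-spectra}
Let $A$ be a bounded below spectrum.
\begin{enumerate}
\item If $H_*(A)=0$, then $A\simeq0$. Hence an $l$-equivalence of bounded below spectra is an equivalence.
\item If $H_*(A)$ has finite total dimension, then $A^\vee$ is bounded below and evaluation induces $H_q(A^\vee)\cong H^{-q}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A\not\simeq0$. Its lowest nonzero homotopy group $\pi$ is derived $l$-complete, so $\pi/l\neq0$. By the Hurewicz theorem, $\pi/l$ is the lowest nonzero homology group of $A$. This proves (1). Coning off an element of $\pi\setminus l\pi$ lowers $\dim H_*(A)$ by one. So in (2), $A$ is built from finitely many shifts of $\Sph$, and the claim follows from the case $A=\Sph$.
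\end{proof}

A \textbf{spherical fibration} of rank $r$ over $Z$ will mean an oriented stable $l$-adic one. That is, it is a local system $\xi=(\xi_z)_{z\in Z}$ of spectra equivalent to $\Sigma^r\Sph$, with a trivialization of the local system of $\ZZ_l$-modules $\pi_r(\xi_z)$. In each rank these are classified by $BSG_l$ \cite[Chapter 4]{Sullivan-MIT}. The fiberwise dual of $\xi$ is its inverse $\xi^{-1}$ under smash product. The Thom spectrum $\Thom(\xi)=\colim_z\xi_z$ is bounded below, and we identify $H_{q+r}(\Thom(\xi))$ with $H_q(Z)$ by the Thom isomorphism.

\begin{definition}\label{def-spivak}
$Z$ is \textbf{mod-$l$ Poincar\'e} of formal dimension $n$, with fundamental class $[Z]\in H_n(Z)$, if $(-)\cap[Z]:H^*(Z)\to H_{n-*}(Z)$ is an isomorphism. A \textbf{Spivak fibration} is then a spherical fibration $\nu$ of rank $-n$, with a map $\phi:\Sph\to\Thom(\nu)$ whose Hurewicz image is $[Z]$.
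\end{definition}

For a finite complex $Z$ and large $N$, the Freudenthal theorem represents $\nu$ by a fibration with fiber $S^{N-1}_l$, and $\phi$ by a map from $S^{N+n}$ to its completed Thom space. This is the form of the definition used in \cite{HZ}.

\begin{theorem}\label{uniqueness}
Let $(\nu,\phi)$ and $(\nu',\phi')$ be Spivak fibrations for $(Z,[Z])$. Up to homotopy there is a unique map of local systems $f:\nu\to\nu'$ with $\Thom(f)\circ\phi\simeq\phi'$. It is an equivalence, and its degree on fibers lies in $1+l\ZZ_l$.
\end{theorem}

\begin{proof}
Put $\alpha=\nu\wedge(\nu')^{-1}$. The spectrum of maps $\nu\to\nu'$ is $\lim_z\alpha_z^\vee=\Thom(\alpha)^\vee$. The assignment $f\mapsto\Thom(f)\circ\phi$ is the map $\epsilon:\Thom(\alpha)^\vee\to\Thom(\nu')$ given by contraction with
\[
\Sph\xrightarrow{\ \phi\ }\Thom(\alpha\wedge\nu')\xrightarrow{\ \Delta\ }\Thom(\alpha)\wedge\Thom(\nu').
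\]
This composite has Hurewicz image $\Delta_*[Z]$. By Lemma \ref{finite-spectra}(2), the map induced by $\epsilon$ on homology is therefore $(-)\cap[Z]$, up to sign. So $\epsilon$ is an equivalence, and $f$ exists and is unique. If $f$ has degree $d\in\ZZ_l$ on fibers, then $d[Z]=[Z]$. Hence $d\equiv1\pmod l$, and $f$ is an equivalence.
\end{proof}

\subsection{Collapses}

\begin{definition}
A \textbf{collapse} of rank $n$ on $Z$ is a spherical fibration $\tau$ of rank $n$, with a map $c=(c_z:Z_+\to\tau_z)_{z\in Z}$ from the constant local system with value $Z_+$.
\end{definition}

The colimit of the maps $c_z$ is a map $(Z\times Z)_+\to\Thom(\tau)$, with $z$ as the first coordinate. Let $\delta\in H^n(Z\times Z)$ be the pullback of the Thom class. The duals $c_z^\vee:\tau_z^{-1}\to(Z_+)^\vee$ assemble to a map
\[
\theta:\Thom(\tau^{-1})\to(Z_+)^\vee .
\]
Let $1\in\pi_0((Z_+)^\vee)$ be the class of the projection $Z_+\to\Sph$. We write the slant product as $a\backslash(x\times y)=\langle x,a\rangle\,y$.

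\begin{theorem}\label{recognition}
Let $(\tau,c)$ be a collapse of rank $n$, and let $[Z]\in H_n(Z)$. Assume that
\begin{equation}\label{identities}
[Z]\backslash\delta=1,\qquad (x\times1)\,\delta=(1\times x)\,\delta\quad\text{for all }x\in H^*(Z).
\end{equation}
Then $Z$ is mod-$l$ Poincar\'e with fundamental class $[Z]$, the map $\theta$ is an equivalence, and $(\tau^{-1},\theta^{-1}(1))$ is a Spivak fibration.
\end{theorem}

\begin{proof}
The map $\theta$ is adjoint to the map $\Thom(\tau^{-1})\wedge Z_+\to\Sph$ assembled from
\[
\tau_z^{-1}\wedge Z_+\xrightarrow{\ 1\wedge c_z\ }\tau_z^{-1}\wedge\tau_z\simeq\Sph .
\]
After smashing with $H\ZZ/l$, the orientation trivializes $\tau$, and this family becomes the class $\delta$. So by Lemma \ref{finite-spectra}(2), $\theta$ induces on homology the map
\[
\theta_*:H_q(Z)\to H^{n-q}(Z),\qquad a\mapsto\pm\, a\backslash\delta,
\]
with sign $+$ for even $q$. By \eqref{identities}, for every $x\in H^*(Z)$,
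\[
\theta_*(x\cap[Z])=\pm[Z]\backslash\big((x\times1)\delta\big)=\pm[Z]\backslash\big((1\times x)\delta\big)=\pm x .
\]
Since $H_*(Z)$ and $H^*(Z)$ have the same finite dimension, both $\theta_*$ and $(-)\cap[Z]$ are bijective. By Lemma \ref{finite-spectra}(1), $\theta$ is an equivalence. Finally $\theta_*[Z]=1$, so $\theta^{-1}(1)$ has Hurewicz image $[Z]$.
\end{proof}

Let $M$ be a closed connected complex manifold with tangent bundle $T$. Choose a smooth tubular neighborhood of the diagonal of the form
\begin{equation}\label{tube}
e:T\hookrightarrow M\times M,\qquad e(x,v)=(x,e_x(v)),\qquad e_x(0)=x,\quad (de_x)_0=\mathrm{id}.
\end{equation}
The \textbf{tubular collapse} consists of the maps $M\to T_x\cup\{\infty\}$ that send $e_x(v)$ to $v$ and all other points to $\infty$. The next statement is classical, and we include its proof.

\begin{proposition}\label{manifold}
For the tubular collapse, the Pontryagin--Thom class $\phi_M:\Sph\to\Thom(\tau^{-1})$ satisfies $\theta(\phi_M)=1$.
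\end{proposition}

\begin{proof}
Embed $M$ in $\RR^N$ with normal bundle $\nu$. The splitting $T\oplus\nu=\RR^N$ identifies $\Thom(\tau^{-1})$ with the $N$-fold desuspension of the Thom space of $\nu$. Then $\theta(\phi_M)$ is represented by a map $F:S^N\wedge M_+\to S^N$ such that $F^{-1}(0)=\{(y,y):y\in M\}$ and
\[
F(x+w,\,e_x(v))=v+w\qquad\text{for small }v\in T_x,\ w\in\nu_x .
\]
Identify the normal bundle of $F^{-1}(0)\subset\RR^N\times M$ with $\RR^N$ by $(a,b)\mapsto a-b$. To first order $(x+w)-e_x(v)=w-v$, so the framing given by $dF$ is $(-1)\oplus1$ on $T\oplus\nu$. Multiplication by unit complex numbers on $T$ deforms it to the identity. The isotopy $\{(sy,y)\}$, $0\leq s\leq1$, then moves $F^{-1}(0)$ to $0\times M$ with its standard framing. By the Pontryagin--Thom construction, $F$ is homotopic to the projection.
\end{proof}

\section{$l$-adic Manifold Structures on Smooth Proper Varieties}

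In this section we construct a collapse on every model of $X$, and prove the rest of Theorem \ref{main}.

\subsection{Formal Manifold Structures}\label{sec-formal}

\begin{definition}[{\cite[Definition 0.3]{HZ}}]
An \textbf{$l$-adic formal manifold structure} on a mod-$l$ Poincar\'e space $Z$ is a homotopy class of liftings of its Spivak fibration $Z\to BSG_l$ to $BSTOP_l$.
\end{definition}

Hu and Zhang state this for simply-connected finite complexes. Their explicit description, by a $KO$-orientation for odd $l$ and by characteristic classes for $l=2$, is obtained from a lifting by pulling back the universal data on $BSTOP_l$.

We specify a structure by a pair $(\eta,\phi)$. Here $\eta:Z\to BSTOP_l$ is a map whose spherical fibration, placed in rank $-n$, forms a Spivak fibration together with $\phi$. Such a pair determines a lifting of \emph{every} Spivak fibration of $Z$. Indeed, Theorem \ref{uniqueness} gives a preferred equivalence between the two fibrations, and dividing it by its degree makes it preserve orientations. The underlying structure of a closed oriented manifold is the pair formed by its stable normal bundle and its Pontryagin--Thom class.

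Pairs are transported uniquely, in either direction, along an $l$-equivalence of spaces. This is because $BSTOP_l$ is $l$-complete and the induced map of Thom spectra is an equivalence. That is the meaning of ``preserved'' and ``induced'' in Theorem \ref{main}.

\subsection{The Collapse onto the Diagonal}\label{sec-square}

Fix $m\geq1$. Let $S$ be a connected Noetherian scheme or algebraic stack over $\Lambda$. A \textbf{pointed family} over $S$ is a smooth, separated, representable morphism $V\to S$ of relative dimension $m$, with a section. We regard $S$ as closed in $V$. Here is all the \'etale cohomology that we use.

\begin{fact}\label{etale}
\begin{enumerate}
\item For a pointed family, $H^*(V,V\setminus S)$ is a free $H^*(S)$-module on a Thom class $u_V$ of degree $2m$, and $H^*(V)$ acts on it through restriction to $S$. The class $u_V$ commutes with base change in $S$, maps to the cycle class of $S$ in $H^{2m}(V)$, and agrees over $\CC$ with the topological Thom class \textup{(\cite[XVI, \S3]{SGA4}, \cite[Cycle, \S2]{Deligne}; stacks follow by descent)}.
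\item The projection $S\times\Aff^1\to S$ is an $l$-equivalence \textup{(\cite[XV, \S2]{SGA4})}.
\item The map $BGL_{m,\CC}\to BGL_{m,\Lambda}$ is an $l$-equivalence; both cohomology rings are polynomial on the Chern classes \textup{(\cite[Proposition 8.8]{Friedlander})}.
\item For $X$ as in Theorem \ref{main}, $H^*(X)$ is finite and vanishes above degree $2m$, and $H^*(X\times X)=H^*(X)\otimes H^*(X)$. The trace $H^{2m}(X)\to\ZZ/l$ sends the class of any $k$-point to $1$ \textup{(\cite[VI, \S\S1, 2, 8, 11]{Milne})}.
\item Let $\cX$ be smooth and proper over a strictly henselian Noetherian local $\Lambda$-algebra $R$. For every homomorphism from $R$ to a separably closed field $K$, the map $\cX_K\to\cX$ is an $l$-equivalence \textup{(\cite[VI, \S2 and Corollary 4.2]{Milne})}.
\end{enumerate}
\end{fact}

For a pointed family, form the pushout of $l$-profinite spaces
\[
Q(V)=\widehat V\sqcup_{\widehat{V\setminus S}}\widehat S ,
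\]
where $V\setminus S\to S$ is the projection. It collapses the complement of the section in each fiber. The space $Q(V)$ retracts onto $\widehat S$, and Fact \ref{etale}(1) gives
\begin{equation}\label{cohomology-Q}
H^*(Q(V))=H^*(S)\oplus H^*(S)\,u_V .
\end{equation}

\begin{lemma}\label{base-change}
If $S'\to S$ is an $l$-equivalence, then $Q(V\times_SS')\to Q(V)$ is an equivalence.
\end{lemma}

\begin{proof}
Thom classes commute with base change, so the map is an $l$-equivalence by \eqref{cohomology-Q}. Apply Fact \ref{profinite}(1).
\end{proof}

We apply this lemma to two families. The first is the universal vector bundle $\gamma_\Lambda$ over $BGL_{m,\Lambda}$. Put $B=BU(m)$, and let $E\to B$ be the fiberwise one-point compactification of the universal bundle. Then $E$ is the pushout above, formed with the complex points of $\gamma_\CC$. So Facts \ref{profinite}(3) and \ref{etale}(3) and Lemma \ref{base-change} give compatible equivalences
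\begin{equation}\label{universal}
\widehat E\simeq Q(\gamma_\CC)\simeq Q(\gamma_\Lambda),\qquad \widehat B\simeq\widehat{BGL_{m,\CC}}\simeq\widehat{BGL_{m,\Lambda}} .
\end{equation}

For the second, let $R$ be a Noetherian $\Lambda$-algebra. Let $\cX$ be connected, and smooth and proper of relative dimension $m$ over $R$, with tangent bundle $T$. The first projection and the diagonal $\Delta$ make $\cX^2=\cX\times_R\cX$ a pointed family over $\cX$. Let $D$ be the deformation to the normal bundle of $\Delta$ \cite[\S5.1]{Fulton}: blow up $\Delta\times0$ in $\cX^2\times\Aff^1$, and remove the strict transform of $\cX^2\times0$. If $(x,y)$ are \'etale coordinates on $\cX^2$ near $\Delta$, then $D$ has coordinates $(x,w,s)$ with
\begin{equation}\label{coordinates}
y=x+sw .
\end{equation}
Thus $D$ is a pointed family over $\cX\times\Aff^1$, with section $w=0$. Its restriction to $s=1$ is $\cX^2$, and its restriction to $s=0$ is $T$.

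By Fact \ref{etale}(2) and Lemma \ref{base-change}, these two restrictions induce equivalences $i_1$ and $i_0$ over $\widehat\cX$ in the diagram
\begin{equation}\label{zigzag}
\widehat{\cX^2}\longrightarrow Q(\cX^2)\xrightarrow[\simeq]{\ i_1\ }Q(D)\xleftarrow[\simeq]{\ i_0\ }Q(T)\longrightarrow Q(\gamma_\Lambda)\simeq\widehat E .
\end{equation}
The last arrow lies over the classifying map $t$ of $T$. Composing, we obtain a commutative square
\begin{equation}\label{square}
\begin{tikzcd}
\widehat{\cX^2} \arrow[r,"c"] \arrow[d,"\mathrm{pr}_1"'] & \widehat E \arrow[d]\\
\widehat{\cX} \arrow[r,"t"] & \widehat B .
\end{tikzcd}
\end{equation}
The construction involves no choice besides $(*)$. It is natural under base change in $R$, because $D$ is. All maps between the spaces $Q(-)$ in \eqref{universal} and \eqref{zigzag} come from base change, so they preserve Thom classes. Hence \emph{$c$ pulls the Thom class of $E$ back to the cycle class of the diagonal}.

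\subsection{Existence and Compatibility with Liftings}

By Fact \ref{profinite}(2), the homotopy limit of $\widehat E\to\widehat B$ is $E_l\to B_l$. This map has fiber $S^{2m}_l$ and a section at infinity. Its fiberwise suspension spectrum $\sigma$ is the unique extension to $B_l$ of the spherical fibration of the universal bundle. Let
\[
\eta:B_l\to BU_l\to BSTOP_l
\]
be the completion of the map that classifies the stable inverse of the universal bundle. Its spherical fibration is $\sigma^{-1}$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $R=k$ and $\cX=X$ in \eqref{square}. By the K\"unneth formula and Fact \ref{profinite}(1), the projections identify $\widehat{X^2}$ with $\widehat X\times\widehat X$. So a model $Z\to\widehat X$ gives, by adjunction, a square of spaces
\[
\begin{tikzcd}
Z\times Z \arrow[r,"c"] \arrow[d,"\mathrm{pr}_1"'] & E_l \arrow[d]\\
Z \arrow[r,"t"] & B_l .
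\end{tikzcd}
\]
Stabilizing the maps of vertical fibers gives a collapse of rank $2m$ on $Z$, with $\tau=t^*\sigma$. Its class $\delta\in H^{2m}(Z\times Z)=H^{2m}(X^2)$ is the cycle class of the diagonal.

Let $[Z]\in H_{2m}(Z)$ be the trace. We check \eqref{identities}. Choose a point $y\in X(k)$, which exists because $X$ is smooth and $k$ is separably closed. The element $[Z]\backslash\delta\in H^0(X)=\ZZ/l$ is the trace of the restriction of $\delta$ to $X\times\{y\}$. By transversality this restriction is the class of $y$, so its trace is $1$. Next, $x\times1$ and $1\times x$ have the same restriction to the diagonal. By Fact \ref{etale}(1), they have the same product with $u_{X^2}$, and hence with $\delta$.

By Theorem \ref{recognition}, $Z$ is mod-$l$ Poincar\'e, and $\tau^{-1}$ with $\phi=\theta^{-1}(1)$ is a Spivak fibration. Since $\tau^{-1}$ is the spherical fibration of $\eta\circ t$, the pair $(\eta\circ t,\phi)$ is an $l$-adic formal manifold structure. We have used only the map $Z\to\widehat X$ and $(*)$.

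Finally, let $g:Z'\to Z$ be a map of models, that is, a map over $\widehat X$. It is an $l$-equivalence, and the square for $Z'$ is the restriction of the square for $Z$. So $t'=t\circ g$ and $\theta'=g^\vee\circ\theta\circ\Thom(g)$. As $g^\vee$ is an equivalence with $g^\vee(1)=1$, we get $\Thom(g)\circ\phi'\simeq\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Apply Fact \ref{etale}(5) to $\cX$ and $\cX^2$. The squares \eqref{square} for $X$ and for $\cX_\CC$ both map by equivalences to the square for $\cX$, compatibly with the second projections as well. So we may assume that $k=\CC$ and $X=\cX_\CC$. By Fact \ref{profinite}(3), $M$ is a model, and \eqref{zigzag} is the completion of the diagram
\[
M\times M\longrightarrow Q^{\mathrm{top}}(M\times M)\xrightarrow{\ i_1\ }Q^{\mathrm{top}}(D(\CC))\xleftarrow{\ i_0\ }Q^{\mathrm{top}}(T)\longrightarrow E ,
\]
where $Q^{\mathrm{top}}$ is the same pushout formed in spaces.

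Choose a tubular neighborhood $e$ as in \eqref{tube}. Define $h_s:T\to D(\CC)$ by
\[
h_s(x,v)=(x,e_x(sv),s)\in M\times M\times\{s\}\qquad(0<s\leq1),
\]
and let $h_0$ be the inclusion of the fiber over $s=0$. In the coordinates \eqref{coordinates} we have $w=(e_x(sv)-x)/s$, which extends continuously by $v$ at $s=0$. So $h$ is a homotopy. Each $h_s$ covers the inclusion of $M\times\{s\}$ in $M\times\CC$, and sends nonzero vectors to the complement of the section. Therefore $i_0\simeq i_1\circ Q^{\mathrm{top}}(e)$ over $M$.

By excision $Q^{\mathrm{top}}(e)$ is an equivalence, and its inverse collapses the complement of the tubular neighborhood. Thus the collapse constructed in (2) is the tubular collapse of $M$, and $t$ classifies $T$. It follows that $\eta\circ t$ classifies the stable normal bundle of $M$, and $\phi=\phi_M$ by Proposition \ref{manifold}. This is the underlying manifold structure.

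Now let $Z$ be a simply-connected finite model. By Fact \ref{profinite}, $\holim\widehat X\simeq\holim\widehat Z\simeq Z_l$. Since $Z\to Z_l$ is an $l$-equivalence, $\holim\widehat X$ is itself a model. Both arrows in $Z\to\holim\widehat X\leftarrow M$ are then maps of models, and by (2) they preserve the canonical structures.
\end{proof}

\begin{remark}
The $l$-local lifting served only to produce a finite model. It is a real restriction: Hu and Wang \cite{HW} show that a finite model requires a $\QQ$-form of the ring $H^*(X;\QQ_l)$, and Hu and Zhang \cite{HZ-nonliftable} construct a simply-connected smooth projective variety with no such form. However, $\holim\widehat X$ is a model whenever $\pi_1^{\et}(X)^\wedge_l=0$, by \cite[\S1.3]{HZ}. That result was not used above. Combined with Theorem \ref{main}(2), it gives a canonical formal manifold structure on $\holim\widehat X$ for every such smooth proper $X$, including this example.
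\end{remark}

\begin{thebibliography}{SGA4}

\bibitem[AM]{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem[At]{Atiyah} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) 11 (1961), 291--310.

\bibitem[Ca]{Carchedi} D. Carchedi, \emph{On the \'etale homotopy type of higher stacks}, Higher Structures 5 (2021); numbering as in arXiv:1511.07830.

\bibitem[CJ]{CJ} G. Carlsson and R. Joshua, \emph{Motivic and \'etale Spanier--Whitehead duality and the Becker--Gottlieb transfer}, arXiv:2007.02247.

\bibitem[De]{Deligne} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Fr]{Friedlander} E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Stud. 104, Princeton Univ. Press, 1982.

\bibitem[Fu]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

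\bibitem[HW]{HW} R. Hu and G. Wang, \emph{$\QQ_p$-homotopy types and applications to topology and algebraic geometry}, arXiv:2608.25389.

\bibitem[HZ1]{HZ} R. Hu and S. Zhang, \emph{Formal manifold structures on positive characteristic varieties}, arXiv:2504.17221.

\bibitem[HZ2]{HZ-nonliftable} R. Hu and S. Zhang, \emph{Non-liftable varieties via \'etale cohomology rings}, arXiv:2607.18588.

\bibitem[Jo]{Joshua} R. Joshua, \emph{Spanier--Whitehead duality in \'etale homotopy}, Trans. Amer. Math. Soc. 296 (1986), 151--166.

\bibitem[Kl1]{Klein-dualizing} J. R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001), 421--456.

\bibitem[Kl2]{Klein-diagonals} J. R. Klein, \emph{Poincar\'e complex diagonals}, arXiv:math/0611036.

\bibitem[Lu]{Lurie} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, preprint, 2011.

\bibitem[Mi]{Milne} J. S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

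\bibitem[Mo]{Morel} F. Morel, \emph{Quelques remarques sur la cohomologie modulo $p$ continue des $p$-espaces profinis et les r\'esolutions de Bousfield--Kan}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 309--360.

\bibitem[MV]{MV} F. Morel and V. Voevodsky, \emph{$\Aff^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Sp]{Spivak} M. Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology 6 (1967), 77--101.

\bibitem[Su1]{Sullivan-ICM} D. Sullivan, \emph{Galois symmetry in manifold theory at the primes}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 169--175.

\bibitem[Su2]{Sullivan-MIT} D. Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry. The 1970 MIT notes}, Springer, 2005.

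\bibitem[Wa]{Wall} C. T. C. Wall, \emph{Poincar\'e complexes I}, Ann. of Math. (2) 86 (1967), 213--245.

\bibitem[Za]{Zavyalov} B. Zavyalov, \emph{Poincar\'e duality in abstract 6-functor formalisms}, arXiv:2301.03821.

\end{thebibliography}

\end{document}
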